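\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoalpha}{Theorem}
\renewcommand{\thetheoalpha}{\Alph{theoalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\mcH}{\mathcal H}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
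\newcommand{\lc}{\operatorname{lc}}

\begin{document}

\title[Independent vectors over hyperfields]{Independent vectors over hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Zhang asked whether $n+1$ vectors of length $n$ over a hyperfield must be dependent. Akian, Gaubert, and Rowen studied this property as their Condition A4, verified it in many examples, and showed that $2^n$ vectors are always dependent.

We answer the question in the negative, by constructing a finite hyperfield with four independent vectors of length three. The length cannot be lowered, and the number of vectors cannot be raised. Moreover, no bound linear in $n$ can replace $n+1$: there is a countable hyperfield having $\lfloor n^2/28\rfloor$ independent vectors of length $n$, for every $n$. In the positive direction, we lower the general bound from $2^n$ to $2\cdot(1.56)^n$.
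\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

In \cite{AGR}, linear algebra is developed over ``pairs,'' a framework which includes both tropical algebra and Krasner's hyperfields \cite{Kr}. The theory is organized around six conditions on rank, all valid over a field. Our subject is the following one.

\begin{description}
\item[Condition A4] Any $N$ vectors of length $n$ are dependent, if $N>n$.
\end{description}

Over a hyperfield $\mcH$, this says that every system
\begin{equation}\label{system}
0\in a_{i1}x_1\boxplus\dots\boxplus a_{iN}x_N,\qquad 1\le i\le n,
\end{equation}
with $N>n$ has a solution other than $x=0$. Whether all hyperfields have this property was asked by Baker and Zhang, cf.~\cite[Question~5.13]{BSZ}, and again in \cite[\S7]{AGR}. Hobby and Jun \cite{HJ} call the property FETVINS.

The evidence has been favorable. Condition A4 passes from a field to its quotient hyperfields. It was proved in \cite{HJ} for a class containing the original non-quotient hyperfields of Massouros, and in \cite{AGR} for further examples. Le and Lowen \cite{LL}, using an argument of Hobby, showed that it holds in almost all finite hyperfields. There is a pair in \cite{AGR} for which it fails, but that pair does not come from a hyperfield. For an arbitrary hyperfield, the best result known to us is that $2^n$ vectors of length $n$ are dependent \cite[\S7]{AGR}; this bound is applied to algebraic extensions in \cite{Row}.

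Our first theorem settles the question, even for finite hyperfields.

\begin{theoalpha}\label{thmA}
There is a finite hyperfield $\mcH$ having four independent vectors of length~$3$. In particular, Condition {\rm A4} fails over $\mcH$.
\end{theoalpha}

One might still hope that $Cn$ vectors of length $n$ are always dependent, for some constant $C$, perhaps depending on the hyperfield. This also is false.

\begin{theoalpha}\label{thmB}
There are a countable hyperfield $\mcF$ and elements $a_{ij}\in\mcF$, $i,j\ge1$, such that \eqref{system} has only the zero solution whenever $N\le n^2/28$.
\end{theoalpha}

For the positive result, define
\begin{equation}\label{bn}
b_0=1,\quad b_1=2,\quad b_2=3,\qquad b_n=b_{n-3}+3+\sum_{k=0}^{n-3}b_k\quad(n\ge3).
\end{equation}
This sequence begins $1,2,3,5,8,12,19,30,46$.

\begin{theoalpha}\label{thmC}
Over any hyperfield, any $b_n$ vectors of length $n$ are dependent. Furthermore $b_n\le 2\cdot(1.56)^n$.
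\end{theoalpha}

Write $d(n)$ for the largest number of independent vectors of length $n$, taken over all hyperfields. The three theorems give
\[
d(1)=1,\qquad d(2)=2,\qquad d(3)=4,\qquad
\lfloor n^2/28\rfloor\le d(n)<2\cdot(1.56)^n .
\]
Block diagonal sums of the matrix of Theorem~\ref{thmA} and an identity matrix yield $\lfloor 4n/3\rfloor$ independent vectors of length $n$. Thus, $n+1$ vectors of length $n$ are dependent over every hyperfield precisely when $n\le2$. We do not determine the order of growth of $d(n)$.

\subsection*{The shape of the paper}
In \S\ref{back} we recall how a hyperfield is recovered from its null triples. Theorem~\ref{thmC}, the most elementary of the three, is proved in \S\ref{upper}.

The finite counterexample is built in \S\ref{finite}. We start from a hyperfield over which the solutions of a certain $3\times4$ system are easily described, and enlarge its group so that none of them lifts. Finiteness comes from a method of Haight and Ruzsa in additive combinatorics.

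In \S\ref{free} we adjoin freely all the elements demanded by the axioms, and prove Theorem~\ref{thmB} by following a hypothetical solution backwards through this construction. Sections \ref{upper}--\ref{free} do not depend on one another.

\section{Algebraic background}\label{back}

\subsection{Hyperfields and dependence}

\begin{definition}$ $
\begin{enumerate}
\item A \textbf{hyperfield} $\mcH$ is an abelian group $\mcH^\times$ with an absorbing element $0$ adjoined, together with a commutative and associative hyperaddition $\boxplus$, whose values are nonempty subsets of $\mcH$. One requires that $0$ be neutral, that $a(b\boxplus c)=ab\boxplus ac$, that each $a$ have a unique negative $-a$ with $0\in a\boxplus(-a)$, and that $c\in a\boxplus b$ imply $b\in c\boxplus(-a)$.
\item A tuple $(y_1,\dots,y_k)$ is \textbf{null} if $0\in y_1\boxplus\dots\boxplus y_k$.
\item Let $\bfv_j=(a_{1j},\dots,a_{nj})$, $1\le j\le N$, and take $x_j\in\mcH$, not all $0$. A \textbf{combination} of the $\bfv_j$ with coefficients $x_j$ is any vector $\bfp$ such that $p_i\in a_{i1}x_1\boxplus\dots\boxplus a_{iN}x_N$ for each $i$. If the zero vector is such a combination, we call $x$ a \textbf{dependence}, and the $\bfv_j$ are \textbf{dependent}.
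\end{enumerate}
\end{definition}

The following form of associativity is used throughout. For tuples $P$ and $Q$,
\begin{equation}\label{cut}
(P,Q)\text{ is null}\iff (P,w)\text{ and }(Q,-w)\text{ are null for some }w\in\mcH .
\end{equation}

\begin{remark}
For vectors with entries in $\mcH$, our notion of dependence is that of \cite{AGR} over the hyperfield pair of $\mcH$. Entries in the pair may also be subsets of $\mcH$. Theorem~\ref{thmC} covers these as well, since one can select an element from each entry.
\end{remark}

\subsection{Pastures}

We shall specify hyperfields by listing their null triples, using the pastures of Baker and Lorscheid \cite{BL}.

\begin{definition}
Let $G$ be an abelian group, with a distinguished element $-1$ whose square is $1$.
\begin{enumerate}
\item A \textbf{similarity} of tuples in $G$ is a permutation of the positions, followed by multiplication of all the entries by one element of $G$.
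\item A \textbf{pasture} $(G,\mcN)$ is given by a set $\mcN\subseteq G^3$ closed under similarity.
\item A \textbf{witness} for the pairing $(y_1,y_2\mid y_3,y_4)$ of a quadruple in $G$ is an element $w\in G$ such that $(y_1,y_2,w)$ and $(y_3,y_4,-w)$ are in $\mcN$.
\end{enumerate}
\end{definition}

The next criterion is a special case of the one in \cite[\S2]{LL}.

\begin{lemma}\label{pasture}
Suppose that $(G,\mcN)$ is a pasture satisfying:
\begin{enumerate}
\item Every pair of elements of $G$ extends to a triple in $\mcN$.
\item If one pairing of a quadruple has a witness, then so does every pairing.
\end{enumerate}
Then $G\cup\{0\}$ is a hyperfield, whose null triples of nonzero elements form $\mcN$.
\end{lemma}

\begin{proof}
Adjoin to $\mcN$ the permutations of $(a,-a,0)$, for $a\in G\cup\{0\}$, and put $c\in a\boxplus b$ when $(a,b,-c)$ is in the enlarged set. Only associativity requires comment. It says that the existence of a witness, now allowed to be $0$, is independent of the pairing. When an entry of the quadruple is $0$, each pairing has a witness exactly when the other three entries form a null triple. Otherwise, nonzero witnesses are covered by (ii), and the witness $0$ occurs only for $(a,-a\mid b,-b)$, whose other pairings have witnesses by (i).
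\end{proof}

\section{Positive results on dependence (Proof of Theorem~\ref{thmC})}\label{upper}

An unknown which occurs in only two equations can be eliminated. This device is used in \cite[\S3]{HJ}; elimination over hyperfields is also considered in \cite{RRMS}.

\begin{lemma}\label{elim}
Suppose $n\ge2$, and $\bfp\ne0$ is a vector of length $n$ vanishing outside two coordinates $k,l$.
\begin{enumerate}
\item There is a map $\bfv\mapsto\bfv'$, replacing the coordinates $k,l$ by a single coordinate and preserving the others, such that any dependence of $\bfv_1',\dots,\bfv_N'$ extends to a dependence of $\bfv_1,\dots,\bfv_N,\bfp$.
\item If any $b$ vectors of length $n-1$ are dependent, then $\bfp$ and any $b$ further vectors of length $n$ have a dependence whose coefficients on these $b$ vectors are not all $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p_k\ne0$. Put $q=p_l/p_k$, and take the new coordinate of $\bfv'$ in $v_l\boxplus(-qv_k)$. Write $\bfv_j=(a_{ij})_i$, and let $x$ be a dependence of the $\bfv_j'$. The elements $a_{lj}x_j$ and $-qa_{kj}x_j$ together form a null tuple. Hence there is $w\in\boxplus_j a_{kj}x_j$ with $qw\in\boxplus_j a_{lj}x_j$, and we give $\bfp$ the coefficient $-w/p_k$. This proves (i), and (ii) follows.
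\end{proof}

The improvement in the exponent comes from using a vector with three nonzero coordinates several times over. For $m\ge3$ put $c_m=3+\sum_{k=0}^{m-3}b_k$.

\begin{lemma}\label{three}
Suppose $m\ge3$, and that any $b_k$ vectors of length $k$ are dependent, for each $k<m$. Let $\bfz$ be a vector of length $m$, with $z_1\ne0$ and $z_i=0$ for $i>3$. Then $\bfz$ and any $c_m$ further vectors are dependent.
\end{lemma}

\begin{proof}
We induct on $m$. Divide the further vectors into families $X$ and $Y$, where $|X|=|Y|=2$ if $m=3$, and $|X|=b_{m-3}$, $|Y|=c_{m-1}$ if $m\ge4$.

Disregard the coordinates $3$ and $4$ (only $3$, if $m=3$), and apply Lemma~\ref{elim}(ii) to $\bfz$ and $X$. We get a combination $\bfp$ of $\bfz$ and $X$, with some coefficient $u$ on $\bfz$, which vanishes outside the disregarded coordinates. We are done unless $\bfp\ne0$.

Next, $\bfz$, $Y$, and $\bfp$ have a dependence whose coefficients on $Y$ are not all $0$. For $m=3$, apply Lemma~\ref{elim}(ii) to $\bfz$ and $Y$ in the first two coordinates, and then choose the coefficient of $\bfp$ to satisfy the third equation. For $m\ge4$, apply Lemma~\ref{elim}(i) to $\bfp$, and the inductive hypothesis to $\bfz'$ and $Y'$; the coefficients on $Y$ cannot all vanish, since $z_1\neq0$. Let $v$ and $\mu$ be the coefficients of $\bfz$ and $\bfp$ in this dependence.

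Expanding $\bfp$ gives, for each $i$, a null tuple
\[
(P_i,\ \mu uz_i,\ vz_i,\ Q_i),
\]
where $P_i$ and $Q_i$ list the terms coming from $X$ and from $Y$. By \eqref{cut} there is $t\in\mu u\boxplus v$ such that $(P_3,tz_3,Q_3)$ is null. We claim that $(P_i,tz_i,Q_i)$ is null for all $i$. For $i>3$ this holds since $z_i=0$. For $i=1,2$ we have $p_i=0$, so $(P_i,\mu uz_i)$ and $(Q_i,vz_i)$ are separately null. So is $(-\mu uz_i,-vz_i,tz_i)$, and two applications of \eqref{cut} give the claim. This is the desired dependence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The assertion is clear for $n\le1$, and Lemma~\ref{elim}(ii) gives it for $n=2$. Let $n\ge3$. By induction, $b_{n-3}$ of the given vectors have a combination $\bfz$ vanishing outside the first three coordinates. We are done if $\bfz=0$, so we may assume that $z_1\ne0$. Lemma~\ref{three} applies to $\bfz$ and the remaining $c_n$ vectors, and expanding $\bfz$ gives a dependence of the original vectors.

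Put $\theta=1.56$. The inequality $b_n\le2\theta^n$ holds for $n\le2$, and inductively
\[
b_n\le2\theta^{n-3}+3+2\,\frac{\theta^{n-2}-1}{\theta-1}
\le2\theta^{n-3}\Big(1+\frac{\theta}{\theta-1}\Big)\le2\theta^n,
\]
since $3<2/(\theta-1)$ and $1+\theta/(\theta-1)<3.79<\theta^3$.
\end{proof}

\section{A finite counterexample to Condition A4 (Proof of Theorem~\ref{thmA})}\label{finite}

\subsection{The base hyperfield}

Let $E_0$ be the elementary abelian $3$-group, written multiplicatively, with basis $a_{ij}$, $1\le i\le3$, $1\le j\le4$. Put
\[
E=\{\pm1\}\times E_0,\qquad G=E\times\Gamma,
\]
where $\Gamma$ is cyclic of order $49$, and write $g\mapsto\bar g$ for the projection $G\to E$. Call $g,h\in G$ \textbf{opposite} if $\bar g=-\bar h$. Let $\mcN$ be the set of triples having two opposite entries.

A pairing $(y_1,y_2\mid y_3,y_4)$ has a witness if and only if two of the $y_j$ are opposite. Indeed, $y_3$ is a witness when $y_1,y_2$ are opposite, and $-y_1$ is a witness when $y_1,y_3$ are opposite; the other cases are symmetric. Conversely, if $w$ is a witness and neither $y_1,y_2$ nor $y_3,y_4$ are opposite, then
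$\bar w\in\{-\bar y_1,-\bar y_2\}\cap\{\bar y_3,\bar y_4\}$.
Also $(g,h,-g)\in\mcN$ for all $g,h$. Hence $\mcB=G\cup\{0\}$ is a hyperfield, by Lemma~\ref{pasture}. It is a variant of the hyperfields of Massouros \cite{Mas}.

In this section, a \textbf{solution} means a nonzero solution $x\in\mcB^4$ of \eqref{system} for the $3\times4$ matrix $(a_{ij})$. The \textbf{rows} of $x$ are the three quadruples $(a_{ij}x_j)_j$.

\begin{definition}
A quadruple $y\in G^4$ is \textbf{special} if $\bar y$ is similar to $(1,-1,e,e')$, where $e,e'$ are independent in the $\mathbb F_3$-space $E/\{\pm1\}$.
\end{definition}

A special quadruple has exactly one pair of opposite entries.

\begin{lemma}\label{rows}
Every solution lies in $G^4$, and its rows are special. Moreover, the six elements $e_i,e_i'$ belonging to its three rows are independent in $E/\{\pm1\}$.
\end{lemma}

\begin{proof}
Row $i$ is null, so it has two nonzero opposite entries, say in columns $j,k$. Then $\bar x_k/\bar x_j=-a_{ij}/a_{ik}$. Draw an edge $jk$ for each of the three rows. A cycle or a double edge would give a nontrivial relation among distinct basis elements of $E_0$. Thus the edges form a spanning tree on the four columns, and $x\in G^4$.

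Let $E'$ be generated by $-1$ and the six entries of the matrix just used. All the ratios $\bar x_k/\bar x_j$ lie in $E'$. Hence, modulo $E'$, the elements $e_i,e_i'$ are the two unused entries in the $i$-th row of the matrix.
\end{proof}

\begin{definition}
Let $y$ be special.
\begin{enumerate}
\item A \textbf{flag} of $y$ is a pair $F=(\{j,k\},w)$, where $w$ is a witness for $(y_j,y_k\mid y_l,y_m)$ and $\{j,k,l,m\}=\{1,2,3,4\}$. Its \textbf{triple} is $(y_j,y_k,w)$, taking $j<k$, and its \textbf{mate} is the flag $(\{l,m\},-w)$.
\item $F$ is \textbf{isolated} if its triple is not similar to the triple of any other flag of $y$, and has no similarity onto itself other than the identity.
\end{enumerate}
\end{definition}

\begin{lemma}\label{flags}$ $
\begin{enumerate}
\item Each pairing of a special quadruple has a witness for which both of the corresponding mates are isolated.
\item The triples of flags of two different rows of a solution are never similar.
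\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\bar y=(1,-1,e,e')$. The witnesses for $(y_1,y_2\mid y_3,y_4)$ are the $w$ with $\bar w\in\{e,e'\}$. Those for $(y_1,y_3\mid y_2,y_4)$ and for $(y_1,y_4\mid y_2,y_3)$ are the $w$ with $\bar w=-1$. Thus the ratios of the entries of the triple of any flag generate a nontrivial subgroup of $\langle e,e'\rangle$ in $E/\{\pm1\}$. Now (ii) follows from Lemma~\ref{rows}.

For (i), consider $(y_j,y_k\mid y_l,y_m)$. There are at most $12$ ratios of two entries of $y$, and the pairing has at least $49$ witnesses. So we can choose a witness $w$ such that none of $w/y_j$, $w/y_k$, $-w/y_l$, $-w/y_m$ is such a ratio. A similarity from the triple of either mate to the triple of a flag must then preserve the position of the witness, and so carries a pair of entries of $y$ to a pair of entries of $y$.

The twelve ratios of entries of $\bar y$ are distinct, except that $\bar y_1/\bar y_2=\bar y_2/\bar y_1$. Hence the similarity is the identity on the same flag, unless it interchanges $y_1$ and $y_2$. But then it multiplies the image of the witness in $E$ by $-1$, which is impossible since $\{-e,-e'\}\cap\{e,e'\}=\emptyset$.
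\end{proof}

The same list of ratios shows that a special quadruple has no nontrivial similarity onto itself. We therefore can fix a witness as in Lemma~\ref{flags}(i) for every pairing of every special quadruple, compatibly with all similarities. These witnesses, and their flags, are called \textbf{distinguished}.

\subsection{Generic functions on a finite group}

The next lemma provides a finite substitute for adjoining indeterminates. It adapts the method by which Haight \cite{Ha} and Ruzsa produce sets having many differences and few sums; see \cite{Na} for an account. A linear form in four variables over $\Fp$ is also viewed as a map $L^4\to L$, for any $\Fp$-space $L$.

\begin{lemma}\label{haight}
Let $p$ be prime, and let $R$ be a finite set. There are finite $\Fp$-spaces $L_0,L_1,\dots$, linear maps $\pi:L_{k+1}\to L_k$, and functions $f_r:L_k^4\to L_k$ $(r\in R)$ commuting with $\pi$, having the following property. If $m\ge1$, and $(r_1,\eta_1),\dots,(r_m,\eta_m)\in R\times L_{k+1}^4$ have distinct images in $R\times L_k^4$, then
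\[
\sum_{\mu=1}^m\big(\kappa_\mu f_{r_\mu}(\eta_\mu)+\lambda_\mu(\eta_\mu)\big)\ne0
\]
for all $\kappa_\mu\in\Fp^\times$ and all linear forms $\lambda_\mu$ over $\Fp$.
\end{lemma}

\begin{proof}
Put $L_0=0$. Given $L_k$, let $\Theta$ be the finite set of all maps from $R\times L_k^4$ to the set of affine functions $\Fp^4\to\Fp$. Put $L_{k+1}=L_k\times\Fp^{\Theta}$, with $\pi$ the first projection. For $\eta\in L_{k+1}^4$, write $\eta^\vartheta\in\Fp^4$ for its $\vartheta$-coordinates, and define
\[
f_r(\eta)=\Big(f_r(\pi\eta),\ \big(\vartheta(r,\pi\eta)(\eta^\vartheta)\big)_{\vartheta\in\Theta}\Big).
\]
In the situation of the statement, there is $\vartheta$ with $\vartheta(r_1,\pi\eta_1)=\kappa_1^{-1}(1-\lambda_1)$, and $\vartheta(r_\mu,\pi\eta_\mu)=-\kappa_\mu^{-1}\lambda_\mu$ for $\mu>1$. The $\vartheta$-coordinate of the sum is $1$.
\end{proof}

\subsection{Removing one solution}

When $L$ is an additive abelian group, we take the element $-1$ of $G\times L$ to be $(-1,0)$. A \textbf{lift} of an element or a tuple of $G$ is a preimage in $G\times L$.

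\begin{proposition}\label{cover}
For each solution $x$ there are a finite abelian group $L$ and a pasture $(G\times L,\mcN_x)$, whose triples are lifts of triples in $\mcN$, such that:
\begin{enumerate}
\item If $y\in G^4$ is not similar to a row of $x$, then for every lift of $y$, every witness for every pairing of $y$ lifts to a witness.
\item If $y$ is similar to a row of $x$, and a lift of $y$ has a witness for some pairing, then for each pairing of this lift, the distinguished witness lifts to a witness.
\item For every $\xi\in L^4$, one of the three quadruples $\big((a_{ij}x_j,\xi_j)\big)_j$ has no witness.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R'$ be the set of pairs $r=(z,v)$, where $z\in G^4$ is not similar to a row of $x$, and $v$ is a witness for $(z_1,z_2\mid z_3,z_4)$. Apply Lemma~\ref{haight} with $p=439$ and $R=R'\sqcup\{1,2,3\}$. Put $L=L_{12}$, and $h_i(g)=f_i(g,0,0,0)$ for $i=1,2,3$. Let $\mcN^0$ consist of the triples similar to one of
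\begin{equation}\label{generic}
\big((z_1,\eta_1),(z_2,\eta_2),(v,f_r(\eta))\big),\qquad
\big((z_3,\eta_3),(z_4,\eta_4),(-v,f_r(\eta))\big),
\end{equation}
for $r=(z,v)\in R'$ and $\eta\in L^4$. We shall have $\mcN_x\supseteq\mcN^0$, which gives (i).

\smallskip
\emph{Construction of $\mcN_x$.} Put $\beta=(1,2,4,-7)$, so that $\sum\beta_j=0$. Suppose that $F=(\{j,k\},w)$ is a flag of a row of $x$. The \textbf{value} of a lift of its triple, with $L$-coordinates $(\xi_j,\xi_k,\omega)$, is
\begin{equation}\label{value}
\beta_j\xi_j+\beta_k\xi_k-(\beta_j+\beta_k)\omega .
\end{equation}
The value is unchanged by a common translation of the three coordinates. Let $S(F)$ be the set of values of the lifts lying in $\mcN^0$. Call $F$ \textbf{upper} if $1\in\{j,k\}$, and \textbf{lower} otherwise. Using the flags of row $i$, define
\begin{align*}
D_i^0&=\bigcup_{F,F'\text{ mates}}\big(S(F)+S(F')\big),\\
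S_i&=\{h_i(g):g\in D_i^0\}\ \cup\bigcup_{F\text{ upper, distinguished}}S(F),\\
S_i'&=\{g-h_i(g):g\in D_i^0\}\ \cup\bigcup_{F\text{ lower, distinguished}}S(F),
\end{align*}
and $D_i=S_i+S_i'$. Note that $D_i^0\subseteq D_i$. To obtain $\mcN_x$, adjoin to $\mcN^0$, for each distinguished upper (resp.\ lower) flag of each row $i$, all lifts of its triple with value in $S_i$ (resp.\ $S_i'$), and close under similarity.

By isolation and Lemma~\ref{flags}(ii), the triple of a flag which is not distinguished has acquired no new lifts. For the same reason, the lifts in $\mcN_x$ of the triple of a distinguished flag of row $i$ are exactly those with value in $S_i$ (resp.\ $S_i'$).

Consider the lift of row $i$ with $L$-coordinates $\xi$. For any $\omega$, the values \eqref{value} for two mates add up to $\sum_j\beta_j\xi_j$. Hence, if the lift has a witness, then $\sum_j\beta_j\xi_j\in D_i$. Conversely, suppose that $\sum_j\beta_j\xi_j=s+s'$ with $s\in S_i$, $s'\in S_i'$. For each distinguished upper flag we can choose $\omega$ to give the value $s$, since $\beta_1+\beta_j\ne0$ in $\Fp$, and then its mate has the value $s'$. This proves (ii).

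\smallskip
\emph{Proof of {\rm(iii)}.} We need $D_1\cap D_2\cap D_3=\emptyset$. Put $\alpha=(1,15,-16)$. Since $\sum\alpha_i=0$, it is enough to prove
\begin{equation}\label{goal}
\sum_{i=1}^3\alpha_i(s_i+s_i')\ne0\qquad\text{for all } s_i\in S_i,\ s_i'\in S_i'.
\end{equation}

Call $\kappa f_r(\eta)+\lambda(\eta)$, where $\lambda$ is a linear form, a \textbf{term}, with \textbf{argument} $(r,\eta)$ and \textbf{coefficient} $\kappa$. An element of $S(F)$ arises from one of the triples \eqref{generic}, so it is a term with $r\in R'$. Its coefficient is the one in \eqref{value} at the position occupied by $f_r(\eta)$. The possibilities are:
\[
\begin{array}{c|c|c}
 &\text{at an entry of the row}&\text{at the witness}\\ \hline
F\text{ upper}&1,\ 2,\ 4,\ -7&-3,\ -5,\ 6\\
F\text{ lower}&2,\ 4,\ -7&3,\ 5,\ -6
\end{array}
\]
The last column lists the pairings $12|34$, $13|24$, $14|23$, in that order. Also $h_i(g)$ and $g-h_i(g)$ are terms, with $r=i$ and coefficient $\pm1$.

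Write each $s_i$ and $s_i'$ as a term in this way. When $s_i$ is written as $h_i(g_i)$, also write $g_i\in D_i^0$ as the sum of two terms coming from mates. We now have a list of at most $12$ arguments. Equality of their images in $R\times L_k^4$ defines a partition of the list, which is refined as $k$ increases. So there is $k<12$ for which the partitions at levels $k$ and $k+1$ agree.

Project everything to $L_{k+1}$. If $s_i$ and $s_i'$ now have the same argument, with $r=i$, then their sum is $g_i$, and we replace them by the two terms of $g_i$. After this, each row still contributes two terms.

We claim that if the two terms of a row have the same argument, their coefficients do not cancel. In this case $r=(z,v)\in R'$, and the terms come from an upper flag $F$ and a lower flag $F'$, which either are mates or are both distinguished. By the table, cancellation requires that $f_r(\eta)$ occupy the position of the witness in both, and that $F,F'$ belong to the same pairing. Hence they are mates in any case, with triples $(y_1,y_j,w)$ and $(y_l,y_m,-w)$. Each of these is similar to $(z_1,z_2,v)$ or to $(z_3,z_4,-v)$, with the last position preserved. If both of the latter triples occur, the two multipliers are equal, so the row is similar to $z$, contrary to the definition of $R'$. If the same one occurs twice, the multipliers are negatives of each other, so $\{y_l,y_m\}=\{-y_1,-y_j\}$, which is impossible in a special quadruple. This proves the claim.

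Now collect the six terms of \eqref{goal} according to their arguments. An element $r\in R'$ occurs in at most two rows, by Lemma~\ref{flags}(ii) applied to its two triples, and $r=i$ occurs only in row $i$. So each collected coefficient has the form $\alpha_i\kappa$, or $\alpha_i\kappa+\alpha_{i'}\kappa'$ with $i\ne i'$, for integers $0<|\kappa|,|\kappa'|\le14$. This is a nonzero integer, because any two of the $\alpha_i$ are coprime and one of them has absolute value at least $15$. Its absolute value is at most $14\cdot31<p$. By the choice of $k$, Lemma~\ref{haight} applies, so the left side of \eqref{goal} has nonzero image in $L_{k+1}$.
\end{proof}

\subsection{Removing all the solutions}

\begin{proof}[Proof of Theorem~\ref{thmA}]
There are finitely many solutions $x$. For each, take the pasture $(G\times L^{(x)},\mcN_x)$ of Proposition~\ref{cover}. Put $G^*=G\times\prod_xL^{(x)}$. Let $\mcN^*$ consist of the triples in $G^*$ whose image in $G$ belongs to $\mcN$, and whose image in $G\times L^{(x)}$ belongs to $\mcN_x$ for every $x$.

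We check the hypotheses of Lemma~\ref{pasture}. Suppose that a quadruple in $G^*$ has a witness for one pairing. Its image $y\in G^4$ then has a witness $w$ for any given pairing, and we take $w$ to be the distinguished one when $y$ is special. By Proposition~\ref{cover}(i),(ii), this same $w$ lifts to a witness in every $G\times L^{(x)}$, and thus in $G^*$. Next, for $g,h\in G^*$, the image of $(g,h\mid-g,-h)$ in $G$ has a witness and is not special. This witness lifts by Proposition~\ref{cover}(i), so $(g,h)$ extends to a triple in $\mcN^*$. Hence $\mcH=G^*\cup\{0\}$ is a finite hyperfield.

View the $a_{ij}$ in $\mcH$, with all $L^{(x)}$-coordinates $0$, and suppose that the four columns have a dependence. The projection $\mcH\to\mcB$ preserves null tuples, so the dependence projects to a solution $x$. By Lemma~\ref{rows}, each of the three null quadruples over $\mcH$ has nonzero entries, and projects to a special quadruple. So it does not split into two null pairs, and therefore has a witness in $G^*$, by \eqref{cut}. Projecting to $G\times L^{(x)}$ contradicts Proposition~\ref{cover}(iii).
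\end{proof}

\section{Quadratically many independent vectors (Proof of Theorem~\ref{thmB})}\label{free}

\subsection{A free hyperfield}

The construction is analogous to Hall's free completion of a projective plane \cite{Hall}, and the count in Lemma~\ref{budget} below is in the spirit of Hrushovski's predimensions \cite{Hr}.

Let $G_0$ be the direct product of $\{\pm1\}$ and the free abelian group on the $a_{ij}$, $i,j\ge1$. At step $s\ge1$ we put $G_s=G_{s-1}\times\langle t_s\rangle$, with $t_s$ of infinite order, and introduce one or two \textbf{basic triples}, in one of the following ways.
\begin{itemize}
\item \emph{Sum step.} Take $u,v\in G_{s-1}$, and introduce $A_s=(u,v,t_s)$.
\item \emph{Exchange step.} Take $u,v,u',v',w\in G_{s-1}$ such that $(u,u',w)$ and $(v,v',-w)$ are similar to basic triples $C_s$ and $D_s$ of earlier steps. Introduce
\[
A_s=(u,v,t_s),\qquad B_s=(u',v',-t_s).
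\]
\end{itemize}
Only countably many choices become available at each step, so we can arrange that every choice is eventually made. The triples similar to basic triples then define a pasture on $\bigcup_sG_s$ satisfying Lemma~\ref{pasture}. Let $\mcF$ be the resulting hyperfield.

From now on, $x$ is a nonzero solution of \eqref{system} over $\mcF$, and our goal is to prove $N>n^2/28$. After deleting columns and renumbering, we may assume that every $x_j\neq0$.

The plan is as follows. Each equation is certified by a forest of basic triples, and we undo the steps of the construction in reverse order. A dimension count shows that repetitions among the basic triples are scarce. On the other hand, each time that we lose one linear combination of the equations, we incur a cost in each equation which is still intact. Adding these costs produces the quadratic bound.

\subsection{Linearization}

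Put $V_s=G_s\otimes\Q$ and $V=\bigcup_s V_s$, written additively, and let $[g]$ denote the image of $g$ in $V$. Thus $[-g]=[g]$ and $V_s=V_{s-1}\oplus\Q[t_s]$. For a triple $P=(g_1,g_2,g_3)$, let $V(P)$ be the span of the differences $[g_k]-[g_l]$, so $\dim V(P)\le2$.

We would like to treat the basic triples as additive relations in a field. This might force some $t_s$ to vanish, so we perturb the relations by infinitesimals. Put $K_0=\Q(a_{ij}:i,j\ge1)$ and $K_s=K_{s-1}(\eps_s)$. Let $R_s\subset K_s$ be the ring of functions regular at $\eps_s=0$; \textbf{reduction} is the map $R_s\to K_{s-1}$ sending $\eps_s$ to $0$. Define valuation rings $\mcO_s\subseteq K_s$ by taking $\mcO_0=K_0$, and $\mcO_s$ to be the preimage of $\mcO_{s-1}$ under reduction. Note that $\mcO_s\cap K_{s-1}=\mcO_{s-1}$.

For $c,c'\in K_s^\times$, write $c\sim c'$ if $c/c'-1$ is in the maximal ideal of $\mcO_s$. Let $\lc(c)\in K_0^\times$ be obtained from $c$ by taking the coefficient of the lowest power of $\eps_s$, then of $\eps_{s-1}$, and so on. The map $\lc$ is multiplicative, and $c\sim c'$ implies $\lc(c)=\lc(c')$. Looking at the summands of least valuation in a relation, we see that elements $c_j$ are $\Q$-independent whenever the $\lc(c_j)$ are. Hence, for any finite family,
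\begin{equation}\label{lead}
\dim_\Q\{\text{relations among the }c_j\}\le\dim_\Q\{\text{relations among the }\lc(c_j)\},
\end{equation}
where ``relation'' always means a linear relation with rational coefficients.

\begin{lemma}\label{coef}
There are compatible homomorphisms $\varphi:G_s\to K_s^\times$, extending the inclusion $G_0\subset K_0^\times$, with the following properties.
\begin{enumerate}
\item Each basic triple $P=(g_1,g_2,g_3)$ of step $s$ can be given \textbf{coefficients} $c_1,c_2,c_3\in K_s^\times$, with $c_k\sim\varphi(g_k)$ and $c_1+c_2+c_3=0$. We write
\[
\omega(P)=c_1[g_1]+c_2[g_2]+c_3[g_3]\in V(P)\otimes K_s .
\]
\item At an exchange step there are $\alpha,\gamma,\delta\in K_{s-1}^\times$ such that
\begin{equation}\label{flip}
\omega(A_s)+\omega(B_s)=\gamma\,\omega(C_s)+\delta\,\omega(D_s)+\eps_s\alpha\,([u]-[u']).
\end{equation}
Moreover, $\gamma$ times each coefficient of $C_s$, and $\delta$ times each coefficient of $D_s$, lie in the $\mcO_s$-module generated by the coefficients of $A_s$ and $B_s$.
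\end{enumerate}
\end{lemma}

\begin{proof}
At a sum step, give $u$ and $v$ the coefficients $(1+\eps_s)\varphi(u)$ and $\varphi(v)$. The negative of their sum is nonzero, and serves both as the third coefficient and as $\varphi(t_s)$.

At an exchange step, multiply the coefficients of $C_s$ and $D_s$ by suitable $\gamma,\delta\in K_{s-1}^\times$ so as to obtain, after reordering, $(\alpha,\alpha',\zeta)$ and $(\beta,\beta',-\zeta)$ with
\[
\alpha\sim\varphi(u),\quad\alpha'\sim\varphi(u'),\quad\beta\sim\varphi(v),\quad\beta'\sim\varphi(v').
\]
(First take for $\gamma,\delta$ the images under $\varphi$ of the multipliers in the two similarities. Then correct $\delta$ by a factor $\sim1$, to make the last entries cancel.) Thus $\alpha+\beta+\alpha'+\beta'=0$. Put $\varphi(t_s)=-\alpha-\beta-\eps_s\alpha\ne0$, and give $A_s$ and $B_s$ the coefficients
\[
\big(\alpha+\eps_s\alpha,\ \beta,\ \varphi(t_s)\big),\qquad\big(\alpha'-\eps_s\alpha,\ \beta',\ -\varphi(t_s)\big).
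\]
Then (i) and \eqref{flip} hold. The last assertion holds since $\alpha\sim\alpha+\eps_s\alpha$, $\alpha'\sim\alpha'-\eps_s\alpha$, and $\zeta=-\alpha-\alpha'$.
\end{proof}

\subsubsection{Forests of null triples}

By \eqref{cut} and induction on the length, any null tuple of nonzero elements can be partitioned into \textbf{pieces} of the following two kinds. A piece is either a pair $(g,-g)$, or the family of leaves of a tree whose inner vertices, called \textbf{nodes}, have degree $3$. In the latter case each node carries a null triple of nonzero elements, one for each adjacent edge; the element on an edge leading to a leaf is that leaf, and the two elements on an edge joining two nodes are negatives of each other. (For the inductive step, apply \eqref{cut} with $P$ consisting of two entries, and split off $P$ as a pair if $w=0$.) A piece with $k$ entries has $k-2$ nodes.

Fix such a forest for each row $(a_{ij}x_j)_j$, and assign to each node a basic triple similar to the triple which it carries. If $q$ is the total number of pieces, then $q\ge n$, and there are $nN-2q$ nodes. Take $T$ so large that all these data occur by step $T$. Rescaling $x$, we may assume that $\varphi(x_j)\in\mcO_T$ for all $j$, and that some $x_j=1$.

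At each node $\nu$, multiply the coefficients of its basic triple $P_\nu$ by a scalar $\mu_\nu\in K_T^\times$, so that they become $\sim$ the images under $\varphi$ of the three elements carried by $\nu$. Moving outwards from one node in each tree, correct the $\mu_\nu$ by factors $\sim1$ so that the two coefficients on each edge between nodes cancel. Let $y_{ij}$ be the resulting coefficient at the leaf $a_{ij}x_j$; for an entry of a pair, put $y_{ij}=a_{ij}\varphi(x_j)$. Then
\begin{equation}\label{start}
y_{ij}\sim a_{ij}\varphi(x_j),\qquad\sum_jy_{ij}=0,\qquad
\sum_{\nu\text{ in row }i}\mu_\nu\,\omega(P_\nu)=\sum_jy_{ij}[a_{ij}x_j].
\end{equation}
Each scaled coefficient at a node is, up to sign, a sum of some of the $y_{ij}$, and so lies in $\mcO_T$.

For $0\le s\le T$, let $y_{ij}^{(s)}\in\mcO_s$ be obtained from $y_{ij}$ by successive reductions, and put
\[
\ell_i^{(s)}=\sum_jy_{ij}^{(s)}[a_{ij}x_j],\qquad J_s=\{j:y_{ij}^{(s)}\ne0\},\qquad\xi_j=\lc(\varphi(x_j)).
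\]
By \eqref{start}, $J_s$ is independent of $i$. We have $\emptyset\ne J_0\subseteq J_1\subseteq\dots\subseteq J_T$, and $\lc(y_{ij}^{(s)})=a_{ij}\xi_j$ for $j\in J_s$. Let $\rho_i$ be the dimension of the space of relations among $a_{i1}\xi_1,\dots,a_{iN}\xi_N$.

\begin{lemma}\label{rho}
$|J_0|>n$, and $\sum_i\rho_i\le N$.
\end{lemma}

\begin{proof}
Reducing \eqref{start} gives $\sum_{j\in J_0}a_{ij}\xi_j=0$ for all $i$, whereas any $n$ or fewer columns of a matrix of indeterminates are independent over the field $K_0$. For the second assertion, the field generated by the $a_{ij}\xi_j$ has transcendence degree at most $\sum_i(N-\rho_i)$ over $\Q$. Adjoining the $N$ elements $\xi_j$ yields a field containing all $nN$ of the $a_{ij}$.
\end{proof}

\subsection{Undoing the construction}

For each \textbf{time} $s=T,T-1,\dots,0$ we define the following data:
\begin{itemize}
\item a subspace $\Lambda\subseteq K_s^n$;
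\item a partition of the set $\{1,\dots,n\}$ of rows into \textbf{classes};
\item $\Q$-subspaces $U_1,\dots,U_n$ of $V$;
\item finitely many \textbf{tokens}. A token sits on a basic triple $P$ of some step $\le s$. It has a \textbf{weight} $f$, which is a linear form on $\Lambda$, and a \textbf{color}, which either is a class or is \textbf{gray}.
\end{itemize}
They will satisfy:
\begin{enumerate}
\item[(P1)] $\sum f(\lambda)\,\omega(P)=\sum_i\lambda_i\ell_i^{(s)}$ for all $\lambda\in\Lambda$, the left sum being over all tokens.
\item[(P2)] If $\{i\}$ is a class and $\lambda\in\Lambda$, then the sum of $f(\lambda)\,\omega(P)$ over the tokens of color $\{i\}$ is congruent to $\lambda_i\ell_i^{(s)}$ modulo $U_i\otimes K_s$.
\item[(P3)] For each class, the weights of the tokens of that color, together with the coordinates $\lambda_i$ for $i$ in the class, span a space of forms on $\Lambda$ of dimension at most $1$.
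\item[(P4)] For each token, $f(\lambda)c\in\mcO_s$ whenever $\lambda\in\Lambda\cap\mcO_s^n$ and $c$ is a coefficient of its triple.
\end{enumerate}

At time $T$, take $\Lambda=K_T^n$, the partition into singletons, and $U_i=0$. Each node $\nu$ of row $i$ provides a token on $P_\nu$, of weight $\mu_\nu\lambda_i$ and color $\{i\}$. Then (P1)--(P4) hold, by \eqref{start} and the sentence following it.

We pass from time $s$ to time $s-1$ in four stages.

\smallskip
(a) \emph{Fusion.} As long as two tokens sit on the same triple $P$ of step $s$, replace them by one gray token on $P$, whose weight is the sum of their weights. For each of the two which had a color of the form $\{i\}$, add $V(P)$ to $U_i$. This preserves (P1)--(P4).

\smallskip
(b) \emph{Restriction.} There now is at most one token on each of $A_s$ and $B_s$. Call their weights $f$ and $f'$, a missing token being given the weight $0$. Replace $\Lambda$ by the kernel of $f-f'$. We say that step $s$ is \textbf{critical} if this lowers $\dim\Lambda$.

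\smallskip
(c) \emph{Deletion or exchange.} If just one token sits on a triple of step $s$, its weight is now $0$, and we delete it. If there are two, they now have the same weight $f$, and we proceed as follows. If their colors are two different classes and $f\ne0$, unite these classes, and thereby their colors. If one has a color $\{i\}$ and the other is gray, add $V(P)$ to $U_i$, where $P$ is the triple of the gray token. Then, in all cases, replace the two tokens by tokens on $C_s$ and $D_s$, with the weights $\gamma f$ and $\delta f$ of Lemma~\ref{coef}. Both new tokens receive the color of one of the old ones, chosen not to be gray if possible.

Property (P3) is preserved, since two classes are united only when they share a nonzero form, and (P4) is preserved by Lemma~\ref{coef}(ii). By \eqref{flip}, (P1) and (P2) remain valid up to a possible error term
\begin{equation}\label{error}
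\eps_s\,\alpha f(\lambda)\,([u]-[u'])\in V_{s-1}\otimes K_s .
\end{equation}

\smallskip
(d) \emph{Reduction.} All tokens now sit on triples of steps $<s$, whose coefficients lie in $K_{s-1}^\times$. Every $\lambda\in\Lambda\cap R_s^n$ has a multiple by an element of $K_{s-1}^\times$ which lies in $\mcO_s^n$. So (P4) shows that each weight maps $\Lambda\cap R_s^n$ into $R_s$. Since $R_s$ is a discrete valuation ring, $\Lambda\cap R_s^n$ is a direct summand of $R_s^n$. Its reduction is a subspace of $K_{s-1}^n$ of the same dimension as $\Lambda$, and we take it as the new $\Lambda$, with the reduced weights. The error term \eqref{error} reduces to $0$, proportional forms have proportional reductions, and any lift of a vector in $\mcO_{s-1}^n$ lies in $\mcO_s^n$. Hence (P1)--(P4) hold at time $s-1$.

\smallskip
At time $0$ no tokens remain. The spaces $U_i$ only grow during the process, and henceforth $U_i$ denotes the final one.

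\begin{lemma}\label{budget}
The total number $\phi$ of fusions is at most $N-n$, and $\sum_i\dim U_i\le6\phi$.
\end{lemma}

\begin{proof}
Let $Z\subseteq V_0$ consist of the vectors $\sum z_{ij}[a_{ij}]$ whose coefficients sum to $0$ on each column and on each piece. Then $\dim Z\ge nN-N-q$. Such a vector equals $\sum z_{ij}[a_{ij}x_j]$, and so lies in the span of the $V(P_\nu)$.

We claim that at each time $s$ there is a subspace $W\subseteq V_s$, of dimension at most the number of deletions so far, such that
\[
Z\subseteq W+\sum_{\text{tokens}}V(P).
\]
At time $T$ take $W=0$. Fusions do not change the right side. To pass through stage (c), apply a linear projection $V_s\to V_{s-1}$, sending $[t_s]$ to $[u]$, or to $[u']$ if $B_s$ alone carries a token. It fixes $Z$, and also $V(P)$ for every triple $P$ of an earlier step. In a deletion, the space of the deleted token has image of dimension at most $1$, which we add to the image of $W$. In an exchange, $V(A_s)+V(B_s)$ is mapped into the span of the differences of $[u],[v],[u'],[v']$, and this lies in $V(C_s)+V(D_s)$. The claim follows.

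At time $0$ we conclude that there were at least $nN-N-q$ deletions. A fusion or a deletion lowers the number of tokens by $1$, and an exchange preserves it. So the number of deletions is $nN-2q-\phi$, whence $\phi\le N-q\le N-n$.

A fusion raises $\sum_i\dim U_i$ by at most $4$, and the number of gray tokens by at most $1$. No other operation raises the number of gray tokens. An exchange which enlarges some $U_i$ adds at most $2$ to its dimension, and lowers the number of gray tokens; so there are at most $\phi$ such exchanges.
\end{proof}

\subsection{The cost of a critical step}

Put $m_i=\dim U_i+\rho_i$. By Lemmas~\ref{rho} and~\ref{budget},
\begin{equation}\label{total}
\sum_{i=1}^nm_i\le7N-6n .
\end{equation}

\begin{definition}
Row $i$ is \textbf{active} at a given time if $\{i\}$ is a class, and the coordinate $\lambda_i$ does not vanish identically on $\Lambda$.
\end{definition}

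A row which has ceased to be active never becomes active again.

\begin{lemma}\label{active}
At a time when $k$ critical steps have been undone, at most $2k$ rows are inactive.
\end{lemma}

\begin{proof}
Here $\dim\Lambda=n-k$. The coordinates span the dual of $\Lambda$, so by (P3) at least $n-k$ classes contain a row whose coordinate is nonzero on $\Lambda$. Each such class is either a single active row, or consists of at least two inactive rows. If $r$ rows are inactive, then $n-k\le(n-r)+r/2$.
\end{proof}

\begin{lemma}\label{cost}
The number of critical steps $s$ for which row $i$ is active at time $s-1$ is at most $m_i$.
\end{lemma}

\begin{proof}
Let $s$ be such a step. We make two observations. First, apply (P2) just after stage (c), to some $\lambda$ with $\lambda_i\ne0$. The remaining tokens and the error term \eqref{error} contribute elements of $V_{s-1}\otimes K_s$, so
\begin{equation}\label{seen}
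\ell_i^{(s)}\in(U_i+V_{s-1})\otimes K_s .
\end{equation}
Second, apply (P1) just before stage (b), to some $\lambda$ with $f(\lambda)\ne f'(\lambda)$. Its left side lies in $V_s\otimes K_s$, and has a nonzero coefficient of $[t_s]$. Since all the entries of the matrix have their images in $V_0$, we obtain $z_j\in K_s$, $j\in J_s$, with
\begin{equation}\label{new}
\sum_{j\in J_s}z_j[x_j]\in(V_s\otimes K_s)\setminus(V_{s-1}\otimes K_s).
\end{equation}

There are at most $\dim U_i$ steps $s$ with $[t_s]\in U_i+V_{s-1}$, since $U_i\cap V_s\ne U_i\cap V_{s-1}$ for each of them. Let $\Sigma$ be the set of the other steps counted in the lemma. It suffices to prove $|\Sigma|\le\rho_i$.

For $s\in\Sigma$, choose a linear map $\psi_s:V\to\Q$ vanishing on $U_i+V_{s-1}$, with $\psi_s([t_s])=1$, and put $r_s=(\psi_s([x_j]))_j\in\Q^N$. By \eqref{seen}, $r_s$ is a relation among $y_{i1}^{(s)},\dots,y_{iN}^{(s)}$, and hence among their reductions at every time $\le s$.

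For $0\le s\le T$, let $M_s\subseteq\Q^{J_s}$ be spanned by the restrictions to $J_s$ of the $r_{s'}$, for $s'\in\Sigma$, $s'\ge s$. Thus $M_s$ consists of relations among the $y_{ij}^{(s)}$, $j\in J_s$. For $s\in\Sigma$, the vector $(z_j)$ of \eqref{new} is orthogonal to the restriction of each $r_{s'}$ with $s'>s$, but not to that of $r_s$. So the restriction of $r_s$ is not in the span of these other restrictions. Keeping track of $\dim M_s$ as $s$ decreases, we get
\[
|\Sigma|=\dim M_0+\sum_{s=1}^T\dim\ker\big(M_s\to\Q^{J_{s-1}}\big).
\]
The spaces on the right consist of relations supported on the pairwise disjoint sets $J_0$ and $J_s\setminus J_{s-1}$. By \eqref{lead}, each has dimension at most that of the space of relations among the $a_{ij}\xi_j$ supported on the same set. The sum of the latter spaces is direct, so $|\Sigma|\le\rho_i$.
\end{proof}

We also must account for rows which remain active to the end.

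\begin{lemma}\label{end}
If two distinct rows $i,i'$ are active at time $0$, then $m_i+m_{i'}>n$.
\end{lemma}

\begin{proof}
There are no tokens at time $0$, so (P2) gives
\[
\sum_{j\in J_0}a_{ij}\xi_j[a_{ij}x_j]\in U_i\otimes K_0,
\]
and likewise for $i'$. Hence, if a linear map $\psi:V\to\Q$ vanishes on $U_i+U_{i'}$, then $(\psi([a_{ij}x_j]))_{j\in J_0}$ is a relation among the $a_{ij}\xi_j$, and likewise for $i'$. Now consider the map
\[
\psi\longmapsto\big(\psi([a_{ij}x_j])-\psi([a_{i'j}x_j])\big)_{j\in J_0}
=\big(\psi([a_{ij}])-\psi([a_{i'j}])\big)_{j\in J_0}.
\]
It takes the dual of $V$ onto $\Q^{J_0}$. On a subspace of codimension at most $\dim U_i+\dim U_{i'}$, it has rank at most $\rho_i+\rho_{i'}$. So $m_i+m_{i'}\ge|J_0|>n$, by Lemma~\ref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
List the rows in the order in which they become inactive, followed by those still active at time $0$, the latter in decreasing order of $m_i$. Suppose that row $i$ is in position $r\le n-1$.

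If it becomes inactive when step $s$ is undone, then at least $r$ rows are inactive at time $s-1$. By Lemma~\ref{active} there are at least $r/2$ critical steps $\ge s$, and Lemma~\ref{cost} counts all of them except possibly $s$. Hence $m_i\ge r/2-1$. If row $i$ is active at time $0$, then so is the last row of the list, and $m_i>n/2$ by Lemma~\ref{end}. Thus \eqref{total} yields
\[
7N-6n\ \ge\ \sum_{r=1}^{n-1}\Big(\frac r2-1\Big)=\frac{n(n-1)}4-n+1 ,
\]
so $7N>n^2/4$, as desired.
\end{proof}

\subsection{Remaining questions}

Theorems~\ref{thmB} and~\ref{thmC} leave a gap between quadratic and exponential growth, and the hyperfield of Theorem~\ref{thmB} is infinite. We have not resolved either of the following.

\smallskip
\noindent\textbf{Question 1.} Does $d(n)$ grow exponentially?

\smallskip
\noindent\textbf{Question 2.} Is the largest number of independent vectors of length $n$, taken over all finite hyperfields, superlinear in $n$?

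\end{document}
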